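\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Po}{P_{\rm out}}
\newcommand{\Id}{\mathrm I}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\begin{document}
\title{Outage-Optimal Power Allocation in Block Fading with a Finite Array}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter divides its energy among several fading blocks without
seeing their gains. If the blocks are statistically identical, does an
equal division minimize the outage probability? We study this question
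with no limit in the number of blocks, the number of receive antennas
or the signal-to-noise ratio. For independent Rayleigh blocks, and
Nakagami blocks of shape at least one, equal power is the unique optimum
at every outage level up to one half. More generally, it is the unique
optimum whenever the rate in nats is at most the mean signal-to-noise
ratio, and at every rate when that ratio is at least \(0\)~dB. The level
one half is best possible. Above it, every allocation that is uniform
on its active blocks can be suboptimal. For Rician and equicorrelated
blocks, equal power is the unique optimum at every rate once the
independent part of the fading supplies \(0\)~dB per antenna. Without
such a condition, correlation can make equal power suboptimal at any
prescribed outage level, even for a covariance that favors equal power
in the large-array limit.
\end{abstract}

\section{Introduction}\label{sec:intro}
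The rate of a long code over a few fading blocks is limited by a
quantile of their total mutual information. That quantile depends on how
the energy is shared among the blocks. Symmetry suggests equal shares,
but symmetry alone proves nothing, because the outage probability is not
a convex function of the powers. Concentrating the energy lowers the
mean mutual information and can raise its variance. When the target rate
is high, the second effect wins.

Xu and Zhao \cite{XZ} determine when equal power is optimal in the limit
of many receive antennas with an exponentially small error probability.
In that limit a single adverse state controls the outage, and the
allocation problem becomes concave. A receiver with one or two antennas
has no such state. Is equal power still optimal for it, and up to what
outage level?

We consider \(K\) blocks, \(d\) receive antennas, mean signal-to-noise
ratio \(\rho\) and rate \(R\). For independent blocks,
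Theorem~\ref{thm:main} shows that equal power is the unique optimum
whenever
\[
 \rho\ge1\qquad\text{or}\qquad R\le\rho .
\]
Neither condition involves \(K\) or \(d\). The second covers all rates
up to the capacity \(\log(1+\rho)\) of the unfaded channel, and hence
all outage levels up to one half. At these levels the
\(\epsilon\)-capacity is exactly the equal-power quantile. The proof
conditions on the boundary of the outage event and compares the marginal
values of power in two blocks. An exact identity shows that the stronger
block can have the larger marginal value only if the weaker block
carries an unusually high rate.

Theorem~\ref{thm:corr} treats blocks that share a common component, such
as a line of sight or a common Gaussian fade. Above an explicit
signal-to-noise ratio, equal power makes the mutual information
stochastically largest. Section~\ref{sec:fail} shows how equal power
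fails outside the ranges of the two theorems. All our results concern
long blocks. They do not address the rate at intermediate block lengths
left open in \cite{XZ}.

\subsection{Related work}
The outage formulation of block fading is due to Ozarow, Shamai and
Wyner \cite{Ozarow}. Caire, Taricco and Biglieri \cite{Caire} find the
best powers when the transmitter knows the gains. Without that
knowledge, equal power is the customary choice. The textbook account
\cite[Sec.~5.4]{TV} adopts it for independent Rayleigh blocks and leaves
the comparison with unequal powers to an exercise. We know of no
published proof for a general finite channel, and
Section~\ref{sec:fail} shows that some restriction is necessary. Other
work on parallel channels treats ergodic capacity \cite{Coon}, a
wideband limit \cite{Zhang} and outage estimates \cite{Bai}.

Telatar \cite{Telatar} posed the corresponding question for transmit
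antennas. He conjectured that the optimum is always uniform on a subset
of them. With one receive antenna, outage is a tail event for a weighted
sum of exponential variables. Jorswieck and Boche \cite{JB} analyze this
case, and Abbe, Huang and Telatar \cite{Abbe} prove the conjecture for
it. Like them, we compare the derivatives of the outage probability in
two powers. Inequalities for weighted sums of gamma variables appear in
\cite{Bock,RS}. These results correspond to the limit \(\rho\to0\) of
our problem. At positive \(\rho\) each gain enters through its own
logarithm, and the convolution identities used in \cite{Abbe} are no
longer available. For several antennas at both ends, see \cite{Li} and
the large-array result of Levin and Loyka \cite{Levin}, where a Gaussian
approximation also singles out the level one half. We make no claim
about Telatar's conjecture in that setting.

Two classical tools enter our proof. One is Efron's monotonicity of
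log-concave variables conditioned on their sum \cite{Efron}. The other
is the comparison of a log-concave law with the exponential law of the
same mean \cite{BP}.

\section{Channel and outage criterion}\label{sec:model}
We use the channel of \cite{XZ} with \(d\) fixed and \(K\ge2\). Block
\(j\) has outputs
\[
 Y_{jt}=\sqrt{\rho/d}\,h^{(j)}x_{jt}+Z_{jt},\qquad 1\le t\le L,
\]
where \(\rho>0\) and the noise vectors \(Z_{jt}\sim\CN(0,\Id_d)\) are
independent. Only the receiver knows the fading, and a codeword has
energy at most \(KL\). Logarithms are natural. Put
\(G_j=\|h^{(j)}\|^2\) and \(\Pc=\{p\in[0,\infty)^K:\sum_jp_j=K\}\). For
\(p\in\Pc\) and \(R>0\) define
\begin{equation}
 S(p)=\frac1K\sum_{j=1}^K\log\Bigl(1+\frac{\rho p_jG_j}{d}\Bigr),
 \qquad \Po(p,R)=\PP[S(p)\le R].                      \label{eq:out}
\end{equation}
Equal power is \(p=\one\). In all our models \(S(p)\) has a density, so
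\(\Po\) is continuous. The \(\epsilon\)-capacity, as \(L\to\infty\), is
\begin{equation}
 \mathcal C_\epsilon=\sup\Bigl\{R:\min_{p\in\Pc}\Po(p,R)\le\epsilon\Bigr\}.
                                                      \label{eq:cap}
\end{equation}
This is the outage formula for quasi-static vector channels
\cite{Telatar,Yang}, applied to a block-diagonal channel matrix.
Hadamard's inequality reduces its optimization over input covariances
to one over \(\Pc\).

For independent Rayleigh blocks, the \(G_j\) are independent with
density \(g^{d-1}e^{-g}/\Gamma(d)\). We allow any real \(d\ge1\) in this
density and in \eqref{eq:out}. Nakagami fading of shape \(m\ge1\) is
then included by replacing \(d\) with \(md\).

\begin{lemma}[Log-concave laws]\label{lem:lc}
Let \(f,f_1,f_2\) be positive densities on \((0,\infty)\), with \(f\)
log-concave.
\begin{enumerate}
\item[(a)] If \(f_1\) is log-concave, so is \(f_1*f\).
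\item[(b)] If \(f_1/f_2\) is nondecreasing, so is \((f_1*f)/(f_2*f)\).
\item[(c)] If \(U\sim f_1\) and \(W\sim f\) are independent, the law of
\(U\) given \(U+W=t\) is stochastically nondecreasing in \(t\).
\item[(d)] If \(V\ge0\) has a log-concave density, then
\(\E e^{-V}\le1/(1+\E V)\).
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a)--(c) are standard consequences of the total positivity of
order two of the kernel \(f(t-u)\) \cite{Efron,Karlin}. For (d), put
\(\mu=\E V\). The survival function of \(V\) is log-concave. Hence
\(\PP[V>v]-e^{-v/\mu}\) changes sign at most once on \(v>0\), from
positive to negative. Its integral is zero, so its integral against the
decreasing function \(e^{-v}\) is nonnegative. Now use
\(\E e^{-V}=1-\int_0^\infty e^{-v}\PP[V>v]\dd v\).
\end{proof}

\section{When is equal power optimal on independent blocks?}\label{sec:iid}
Throughout this section the \(G_j\) are independent gamma variables of
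shape \(d\ge1\) and scale one.

\begin{theorem}[Independent blocks]\label{thm:main}
Suppose that \(\rho\ge1\) or \(R\le\rho\). At every \(p\in\Pc\) other
than \(\one\), an arbitrarily small transfer of power between two
suitable blocks strictly lowers \(\Po(p,R)\). In particular,
\[
 \Po(\one,R)<\Po(p,R)\qquad\text{for all }p\in\Pc\setminus\{\one\}.
\]
\end{theorem}

\begin{corollary}[The \(\epsilon\)-capacity]\label{cor:cap}
Let \(0<\epsilon<1\), and suppose that \(\epsilon\le1/2\) or
\(\rho\ge1\). Then \(\mathcal C_\epsilon\) is the \(\epsilon\)-quantile
of \(S(\one)\), and every other allocation has a strictly smaller
\(\epsilon\)-quantile.
\end{corollary}
\begin{proof}
We have \(S(\one)\le\rho\sum_jG_j/(Kd)\). The median of a gamma law is
below its mean \cite{CR}, so \(\Po(\one,\rho)>1/2\). For
\(\epsilon\le1/2\) the \(\epsilon\)-quantile \(R_\epsilon\) of
\(S(\one)\) is therefore less than \(\rho\). Under either hypothesis,
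Theorem~\ref{thm:main} gives \(\Po(p,R_\epsilon)>\epsilon\) for
\(p\ne\one\). Now apply \eqref{eq:cap}.
\end{proof}

\subsection{The marginal value of power}
Put \(x=KR\) and
\begin{equation}
 q_j=\frac{\rho p_j}{d},\qquad X_j=q_jG_j,\qquad
 U_j=\log(1+X_j),\qquad M_j=\frac{G_j}{1+X_j}.        \label{eq:vars}
\end{equation}
Outage is the event \(\sum_jU_j\le x\), and \(M_j\) is the derivative of
\(U_j\) in \(q_j\). We will often use
\begin{equation}
 1-q_jM_j=\frac1{1+X_j}=e^{-U_j}.                     \label{eq:MU}
\end{equation}
Call a block active if \(q_j>0\). For such a block, \(U_j\) has density
\begin{equation}
 f_j(u)\propto(e^u-1)^{d-1}\exp\{u-(e^u-1)/q_j\},\qquad u>0.
                                                      \label{eq:dens}
\end{equation}
It is log-concave because \(d\ge1\). Let \(f\) be the density of
\(\sum_jU_j\), and let \(\E_x\) denote expectation given
\(\sum_jU_j=x\). Define
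\[
 m_j=\E_xM_j .
\]
An inactive block has \(m_j=\E G_j=d\).

Move an amount \(\delta\) from \(q_i>0\) to \(q_j\). Then
\begin{equation}
 \frac{\mathrm d\Po}{\mathrm d\delta}\Big|_{\delta=0^+}
 =f(x)\,(m_i-m_j).                                    \label{eq:deriv}
\end{equation}
To check this, let \(F_q\) be the distribution function of
\(\log(1+qG_i)\), and write \(\Po=\E F_{q_i}(x-\sum_{l\ne i}U_l)\). The
function \(F_q(u)\) is Lipschitz in \((q,u)\) for \(q\) near \(q_i\). It
is differentiable for \(u\ne0\), with
\(\partial_qF_q=-q^{-1}(1-e^{-u})\partial_uF_q\). Its argument is almost
surely nonzero, and the difference quotients are bounded by a constant
times \(1+G_j\). Dominated convergence gives \eqref{eq:deriv}.

\subsection{An identity for two blocks}
For \(v\ge0\) define
\[
 \chi(v)=d\int_0^1(1-s)^{d-1}e^{-vs}\dd s .
\]
This is the Laplace transform of a log-concave beta law with mean
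\(1/(d+1)\). The bound \((1-s)^{d-1}\le1\) and Lemma~\ref{lem:lc}(d)
give, for \(v>0\),
\begin{equation}
 \chi(v)<\frac dv,\qquad \chi(v)\le\frac1{1+v/(d+1)}. \label{eq:chi}
\end{equation}

\begin{lemma}\label{lem:id}
If \(q_1,q_2>0\), then
\begin{equation}
 q_1m_1-q_2m_2=\frac{q_1-q_2}{d\,q_2}\,
 \E_x\bigl[M_1X_2\,\chi(G_1X_2)\bigr].                \label{eq:id}
\end{equation}
\end{lemma}
\begin{proof}
Condition further on \(U_1+U_2=y\), and use \(u=U_1\in(0,y)\) as the
variable. Put \(\theta_j=1/q_j\), \(\Delta=\theta_2-\theta_1\) and
\(\Pi=X_1X_2\). Then
\[
 X_1+X_2+\Pi=e^y-1,\qquad
 \frac{\mathrm d\Pi}{\mathrm du}=X_2-X_1,\qquad
 \frac{\mathrm dX_2}{\mathrm du}=-(1+X_2).
\]
By \eqref{eq:dens} and the first relation, the conditional density of
\(u\) is proportional to \(\Pi^{d-1}e^{\theta_1\Pi}e^{-\Delta X_2}\).
The function
\[
 \Psi=\int_0^\Pi s^{d-1}e^{\theta_1s}\dd s
     =\frac1d\,\Pi^de^{\theta_1\Pi}\chi(\theta_1\Pi)
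\]
vanishes at \(u=0\) and at \(u=y\). Integration by parts gives
\[
 \int_0^y(X_1-X_2)\Pi^{d-1}e^{\theta_1\Pi}e^{-\Delta X_2}\dd u
 =\Delta\int_0^y(1+X_2)\Psi e^{-\Delta X_2}\dd u .
\]
Thus \(X_1-X_2\) and \((\Delta/d)(1+X_2)\Pi\chi(G_1X_2)\) have the same
conditional mean. Divide both by the constant \(e^y=(1+X_1)(1+X_2)\).
The first becomes \(q_1M_1-q_2M_2\), and the second becomes
\((q_1\Delta/d)M_1X_2\chi(G_1X_2)\). Averaging over \(y\) proves
\eqref{eq:id}.
\end{proof}

\subsection{Can the stronger block have the larger marginal value?}
The next lemma contains the main estimate. It holds for every number of
blocks, including \(K=2\), and for every \(x>0\).

\begin{lemma}\label{lem:pair}
If \(q_1>q_2>0\) and \(m_1\ge m_2\), then
\[
 \E_xU_2>d\,q_2\qquad\text{and}\qquad d\,q_1<1 .
\]
\end{lemma}
\begin{proof}
Put \(k=q_2m_1\), \(D=d+1\) and \(\mu=\E_xU_2\). The left side of
\eqref{eq:id} is at least \((q_1-q_2)m_1\), so
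\begin{equation}
 dk\le\E_x\bigl[M_1X_2\,\chi(G_1X_2)\bigr].           \label{eq:start}
\end{equation}
By the first bound in \eqref{eq:chi}, the integrand is less than
\(d(1-q_1M_1)\). Hence
\begin{equation}
 (q_1+q_2)m_1<1,\qquad\text{and in particular }k<1/2. \label{eq:half}
\end{equation}

We need two properties of the conditional law. The sum
\(W=\sum_{j\ge3}U_j\) is zero or has a log-concave density. Under
\(\E_x\), the density of \(U_2\) at \(u\) is proportional to \(f_2(u)\)
times the density of \(U_1+W\) at \(x-u\). It is therefore log-concave.
Lemma~\ref{lem:lc}(d) and \eqref{eq:MU} give
\begin{equation}
 \frac\mu{1+\mu}\le q_2m_2\le k .                     \label{eq:mu}
\end{equation}
Next, \(M_1\) is an increasing function of \(U_1\). By
Lemma~\ref{lem:lc}(c), or directly if \(W=0\), the function
\(\E_x[M_1\mid U_2=u]\) is nonincreasing. Consequently
\begin{equation}
 \E_x[M_1A]\le m_1\E_xA                               \label{eq:neg}
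\end{equation}
for every bounded nondecreasing function \(A\) of \(U_2\).

To use \eqref{eq:neg}, we bound the integrand of \eqref{eq:start} by an
affine function of \(M_1\). For \(\alpha,\beta>0\) and \(s\ge0\), the
Cauchy--Schwarz inequality gives
\((\alpha^{-1}+\beta^{-1})^{-1}\le(\alpha+s^2\beta)/(1+s)^2\). Together
with the second bound in \eqref{eq:chi} and \(q_1>q_2\), this yields
\begin{equation}
 M_1X_2\,\chi(G_1X_2)
 \le\Bigl(\frac1{M_1X_2}+\frac1{D(1-q_1M_1)}\Bigr)^{-1}
 \le\frac{M_1X_2+s^2D(1-q_2M_1)}{(1+s)^2}.            \label{eq:affine}
\end{equation}
Set \(c=m_1/[D(1-k)]\), and choose \(s\ge0\) as the increasing function
of \(X_2\) determined by
\[
 cX_2=s+\tfrac32s^2 .
\]
The coefficient \(A\) of \(M_1\) on the right of \eqref{eq:affine} then
satisfies
\[
 cA=\frac{s+\kappa s^2}{(1+s)^2},\qquad \kappa=\frac32-\frac k{1-k}.
\]
The derivative of this expression in \(s\) is
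\([1+(2\kappa-1)s]/(1+s)^3\). It is positive, since \(\kappa>1/2\) by
\eqref{eq:half}. Thus \eqref{eq:neg} allows us to replace \(M_1\) by
\(m_1\) in the expectation of the right side of \eqref{eq:affine}. We
obtain
\begin{equation}
 dk\le D(1-k)\,\E_x\frac{s+\frac52s^2}{(1+s)^2}.      \label{eq:reduced}
\end{equation}

For \(s>0\),
\[
 \frac{s+\frac52s^2}{(1+s)^2}<\frac12\log(1+2s+3s^2)
 =\frac12\log(1+2cX_2).
\]
Indeed, both sides vanish at zero, and their derivatives differ by
\[
 \frac{1+3s}{1+2s+3s^2}-\frac{1+4s}{(1+s)^3}
 =\frac{s^2(1-2s+3s^2)}{(1+2s+3s^2)(1+s)^3}>0 .
\]
Also \(\log(1+2cX_2)\le\max(1,2c)\,U_2\), by monotonicity if \(2c\le1\)
and by concavity otherwise. Substitution in \eqref{eq:reduced} gives
\[
 dk<\max\Bigl\{\frac D2(1-k)\mu,\ m_1\mu\Bigr\}.
\]
The first entry is at most \(dk\), because \(D/2\le d\) and
\((1-k)\mu\le k\) by \eqref{eq:mu}. Hence \(dk<m_1\mu\), which says
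\(\mu>dq_2\).

Finally, \eqref{eq:mu} now gives \(m_1>d/(1+dq_2)\). With
\eqref{eq:half} this yields \(d(q_1+q_2)<1+dq_2\), so \(dq_1<1\).
\end{proof}

\subsection{From two blocks to the whole codeword}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(p\ne\one\), and suppose that no transfer has a negative derivative
in \eqref{eq:deriv}. Then all active blocks have a common value
\(m_j=m\), and \(m\ge d\) if some block is inactive. We show that
\(\rho<1\) and \(R>\rho\). Recall that \(\sum_jdq_j=K\rho\).

Suppose first that some block is inactive. Every active block satisfies
\[
 dq_j\le mq_j=\E_x(1-e^{-U_j})<\min\{1,\E_xU_j\}.
\]
Summing gives \(K\rho<K\) and \(K\rho<x=KR\).

Now suppose that all blocks are active. Label a block of greatest power
\(1\) and a block of least power \(2\). Lemma~\ref{lem:pair} gives
\(\rho<dq_1<1\) and \(\E_xU_2>dq_2\). It remains to extend the second
inequality to each \(j\ne2\). Let \(g\) be the law of the sum of the
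\(U_l\) with \(l\notin\{2,j\}\). It is a point mass at zero or has a
log-concave density. Under \(\E_x\), the ratio of the density of \(U_j\)
to that of \(U_2\) is
\[
 \frac{f_j(u)}{f_2(u)}\cdot\frac{(f_2*g)(x-u)}{(f_j*g)(x-u)},
 \qquad 0<u<x.
\]
The first factor is nondecreasing because \(q_j\ge q_2\). The second is
nondecreasing by Lemma~\ref{lem:lc}(b). The ratio stays nondecreasing
if both densities are multiplied by \(1-e^{-u}\) and normalized.
Comparing the means of the increasing function \(u/(1-e^{-u})\) under
the two new densities gives
\[
 \frac{\E_xU_j}{mq_j}\ge\frac{\E_xU_2}{mq_2}>\frac dm .
\]
Therefore \(KR=\sum_j\E_xU_j>\sum_jdq_j=K\rho\).

Under the hypothesis of the theorem, every \(p\ne\one\) thus admits an
improving transfer. The continuous function \(\Po(\cdot,R)\) attains its
minimum on \(\Pc\), and can do so only at \(\one\).
\end{proof}

\section{Blocks with a common component}\label{sec:corr}
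Lemma~\ref{lem:id} uses the exact form of the gamma density.
Nevertheless, its case \(d=1\) controls a much larger class of gains.

\begin{theorem}[Conditionally independent blocks]\label{thm:corr}
Let \(b>0\). Suppose that, given some random element, the gains
\(G_1,\ldots,G_K\) are independent with a common density
\(e^{-g/b}\varphi(g)\) on \((0,\infty)\). Assume that \(\varphi\), which
may depend on that element, is positive, nondecreasing and log-concave.
If \(\rho b/d\ge1\), then
\[
 \Po(\one,R)<\Po(p,R)\qquad
 \text{for all }R>0\text{ and }p\in\Pc\setminus\{\one\}.
\]
\end{theorem}

\begin{corollary}\label{cor:corr}
Let \(h^{(j)}=\xi+\sqrt b\,z^{(j)}\), where the \(z^{(j)}\) are
independent \(\CN(0,\Id_d)\) vectors and \(\xi\) is any random vector
independent of them. If \(\rho b/d\ge1\), equal power is the unique
optimum at every rate.
\end{corollary}
\begin{proof}
Given \(\xi\), put \(\nu=\|\xi\|^2/b\). The density of \(G_j/b\) is
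proportional to
\[
 e^{-g}g^{d-1}\sum_{n\ge0}\frac{\Gamma(d)(\nu g)^n}{n!\,\Gamma(n+d)}
 =e^{-g}g^{d-1}\prod_{n\ge1}\Bigl(1+\frac{4\nu g}{\zeta_n^2}\Bigr),
\]
where \(\zeta_n\) are the positive zeros of the Bessel function
\(J_{d-1}\) \cite[Sec.~15.41]{Watson}. Every factor after \(e^{-g}\) is
nondecreasing and log-concave.
\end{proof}

A deterministic \(\xi\) gives Rician fading. Taking
\(\xi\sim\CN(0,a\Id_d)\) and \(b=1-a\) gives the model of \cite{XZ} with
covariance \(C=(1-a)\Id+a\one\one^{\mathsf T}\), \(0\le a<1\). After a
phase rotation, this includes every two-block covariance in that model.

\subsection{Reduction to a curve}
Rescale the gains so that \(b=1\). In \eqref{eq:vars} we then have
\(q_j=\rho bp_j/d\), and the mean \(\bar q\) of the \(q_j\) is at least
one. Condition on the common element. We will prove that, for all
\(y>0\),
\begin{equation}
 q_1\ge1,\quad q_1>q_2>0\quad\Longrightarrow\quad
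 \E[M_2-M_1\mid U_1+U_2=y]>0 .                        \label{eq:goal}
\end{equation}

This suffices for the theorem. The proof of \eqref{eq:deriv} applies to
the present log-concave density, so a transfer from block \(1\) to block
\(2\) strictly lowers \(\PP[U_1+U_2\le y]\) for every \(y>0\). Averaging
over the other blocks and the common element, it strictly lowers
\(\Po\). Starting from any allocation, transfer power from a block above
\(\bar q\) to a block below \(\bar q\) until one of them reaches
\(\bar q\). The hypotheses of \eqref{eq:goal} hold in the interior of
each step, and at most \(K-1\) steps lead to \(\one\).

To prove \eqref{eq:goal}, put
\[
 \theta_j=1/q_j,\qquad \Delta=\theta_2-\theta_1>0,\qquad
 \sigma=\theta_1+\theta_2,\qquad V_j=\theta_j+G_j .
\]
Note that \(\theta_1\le1\). The condition \(U_1+U_2=y\) reads
\(V_1V_2=r^2\), where \(r=\sqrt{\theta_1\theta_2e^y}\). Parametrize this
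curve by \(V_1=re^w\) and \(V_2=re^{-w}\), with \(w\) in the open
interval on which \(G_1,G_2>0\). Write
\[
 t(w)=V_1+V_2=2r\cosh w,\qquad
 N(w)=M_2-M_1=\Delta-\frac{\theta_2^2}{V_2}+\frac{\theta_1^2}{V_1}.
\]
The function \(N\) is strictly decreasing. The conditional density of
\(w\) is proportional to \(e^{-t}\Phi\), where
\(\Phi=\varphi(G_1)\varphi(G_2)\). By integration over the level sets of
\(\Phi\), it is enough to show that
\begin{equation}
 I(E)=\int_ENe^{-t}\dd w>0                            \label{eq:level}
\end{equation}
for every nonempty set \(E=\{w:\Phi>\ell\}\). Such a set is open.

The only further property of \(\Phi\) that we need is the following.
\begin{quote}
If neither \(\min(G_1,G_2)\) nor \(G_1+G_2\) decreases, then \(\Phi\)
does not decrease.
\end{quote}
To see this, first raise the larger gain until the new sum is reached,
using monotonicity of \(\varphi\). Then bring the gains closer together
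at a fixed sum, using log-concavity.

\subsection{The shape of a level set}
Let \(w_+=\sup E\), and let \(a\ge0\) be the value of \(G_2\) at
\(w_+\). If \(N(w_+)\ge0\), then \eqref{eq:level} is immediate. Assume
therefore that \(N(w_+)<0\). Since \(G_1\le G_2\) implies
\(M_1\le M_2\), we have \(G_1>a\) at \(w_+\). Let \(w_-<w_+\) be the
point where \(G_1=a\). At \(-w_+\) we have \(V_1=\theta_2+a\), so
\(w_-<-|w_+|\). Three facts follow.
\begin{enumerate}
\item[(i)] For \(w<w_-\) we have \(G_1<a<G_2\), and hence \(N(w)>0\).
\item[(ii)] The set \(E\) contains \((w_-,-|w_+|)\). On that interval
both gains exceed \(a\), and their sum exceeds its value at \(w_+\).
Compare with points of \(E\) close to \(w_+\).
\item[(iii)] If \(w>0\) belongs to \(E\), so does \(-w\). The sum of the
gains is the same at the two points, and both gains at \(-w\) exceed the
value of \(G_2\) at \(w\).
\end{enumerate}
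Direct calculation gives
\begin{equation}
 N(w)+N(-w)=-\frac{\Delta\sigma}{r^2}\,(t(w)-t_0),\qquad
 t_0=\frac{2r^2}{\sigma}.                             \label{eq:sym}
\end{equation}
If \(w_+>0\), facts (i)--(iii) and the inequality \(N(-w)\ge N(w)\) for
\(w>0\) show that
\begin{equation}
 I(E)\ge\int_{w_-}^{-w_+}Ne^{-t}\dd w
 +\int_0^{w_+}\min\{0,N(w)+N(-w)\}\,e^{-t}\dd w .     \label{eq:lower}
\end{equation}
We now distinguish two cases.

\subsection{The case of shifted exponential gains}
Suppose that \(w_+\le0\) or \(r\le\sigma\). Then
\begin{equation}
 I(E)\ge\int_{w_-}^{w_+}Ne^{-t}\dd w .                \label{eq:interval}
\end{equation}
If \(w_+\le0\), this follows from (i) and (ii). Otherwise it follows
from \eqref{eq:sym} and \eqref{eq:lower}, since \(t\ge2r\ge t_0\).

Let \(\E'\) be expectation under the density proportional to \(e^{-t}\)
on \((w_-,w_+)\). We must show \(\E'N>0\). Put \(G_j'=G_j-a\) and
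\(q_j'=1/(\theta_j+a)\), and define \(U_j',M_j'\) from these as in
\eqref{eq:vars}. Under \(\E'\), the \(G_j'\) are two independent unit
exponentials conditioned on the value of \(U_1'+U_2'\). This is the
setting of Lemma~\ref{lem:pair} with \(K=2\) and \(d=1\). We have
\[
 M_j=\frac a{1+q_ja}+\frac{M_j'}{(1+q_ja)^2}.
\]
If \(\E'M_1'<\E'M_2'\), this identity and \(q_1>q_2\) give \(\E'N>0\).

Otherwise Lemma~\ref{lem:pair} gives \(\E'U_2'>q_2'\). Write
\(e_j=\E'(1/V_j)\). The law of \(U_2'\) is log-concave, so
\[
 e_2=q_2'\,\E'e^{-U_2'}<\frac{q_2'}{1+q_2'}
 =\frac1{1+\theta_2+a}\le\frac1\sigma ,
\]
where the last step uses \(\theta_1\le1\). Moreover
\(e_1-e_2=-(2/r)\,\E'\sinh w>0\), because \(t\) is even and
\(w_-<-|w_+|\). Hence
\[
 \E'N=\Delta(1-\sigma e_2)+\theta_1^2(e_1-e_2)>0 .
\]

\subsection{The remaining case}
Suppose that \(w_+>0\) and \(r>\sigma\). Then
\(N(0)=\Delta(1-\sigma/r)>0\), so the first integral in \eqref{eq:lower}
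is positive. Put \(t_\pm=t(w_\pm)\) and \(\delta=t_+-t_0\). The second
integral vanishes if \(\delta\le0\), so assume \(\delta>0\).

Let \(\gamma=\theta_2+a<r\) be the value of \(V_2\) at \(w_+\). The
function \(\psi(v)=v+r^2/v\) is convex and decreasing on \((0,r)\), with
\(t_+=\psi(\gamma)\) and \(t_-=\psi(\gamma-\Delta)\). Thus
\begin{equation}
 \delta\le\psi(\theta_2)-t_0=\theta_2-\frac{r^2\Delta}{\sigma\theta_2}
 \le\frac{\theta_1^2}{\theta_2}\le1 .                 \label{eq:delta}
\end{equation}
We use \(t\) as the variable of integration. Then
\(|\mathrm dw|=\mathrm dt/H(t)\), where
\(H(t)=\sqrt{t^2-4r^2}=|V_1-V_2|\). Since \(t_0>2r\), for \(t\ge t_0\)
we have
\begin{equation}
 H(t)\ge t-t_0,\qquad H(t)\ge2\sqrt{r(t-t_0)} .       \label{eq:H}
\end{equation}
Set \(\Lambda=2\Delta\sqrt{\delta/r}\). Convexity of \(\psi\) gives
\[
 t_--t_+\ge\Delta|\psi'(\gamma)|=\Delta H(t_+)/\gamma\ge\Lambda .
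\]

For \(w<-w_+\), substitute \(V_1=(t-H)/2\) and \(V_2=(t+H)/2\) in \(N\).
The first bound in \eqref{eq:H} yields
\[
 r^2N=\tfrac12(\theta_1^2+\theta_2^2)H-\tfrac12\Delta\sigma(t-t_0)
 \ge\theta_1^2H .
\]
After multiplication by \(r^2e^{t_+}\), the first integral in
\eqref{eq:lower} is therefore at least
\begin{equation}
 \theta_1^2(1-e^{-\Lambda})\ge\frac{\theta_1^2\Lambda}{1+\Lambda}.
                                                      \label{eq:pos}
\end{equation}
By \eqref{eq:sym} and the second bound in \eqref{eq:H}, the absolute
value of the second integral, multiplied by the same factor, is at most
\begin{equation}
 \frac{\Delta\sigma}{2\sqrt r}\int_0^\delta\sqrt s\,e^{\delta-s}\dd s
 \le\frac{\sigma\delta\Lambda}4\int_0^1\sqrt s\,e^{1-s}\dd s
 \le\frac3{10}\,\sigma\delta\Lambda .                 \label{eq:negpart}
\end{equation}
For the last step, \(e^{1-s}\le1+2(1-s)\) on \([0,1]\), so the integral
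is at most \(6/5\).

Put \(\tau=\theta_1/\theta_2\in(0,1)\). By \eqref{eq:delta},
\(\sigma\delta\le\theta_1^2(1+\tau)\). Since \(r>\theta_2\), it also
gives \(\Lambda\le2\theta_1(1-\tau)\le2(1-\tau)\). The ratio of the
right side of \eqref{eq:negpart} to the right side of \eqref{eq:pos} is
thus at most
\[
 \frac3{10}(1+\tau)(3-2\tau)\le\frac3{10}\cdot\frac{25}8<1 .
\]
This proves \eqref{eq:level} and completes the proof of
Theorem~\ref{thm:corr}.

\section{Where does equal power fail?}\label{sec:fail}
\subsection{High rates on independent blocks}
\begin{proposition}\label{prop:sharp}
Consider independent Rayleigh blocks.
\begin{enumerate}
\item[(a)] For every \(d\) and every \(c>1\), there are \(K\) and
\(\rho\) for which equal power is suboptimal at \(R=c\rho\).
\item[(b)] For every \(\epsilon\in(1/2,1)\), there is a two-block
channel on which \(p=(3/2,1/2)\) has a larger \(\epsilon\)-quantile than
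each of \((1,1)\), \((2,0)\) and \((0,2)\).
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), take \(\rho=1/K\). Then
\(\Po(\one,c\rho)\ge\PP[\sum_jG_j\le cKd]\), which tends to one as
\(K\to\infty\). Putting all the power in one block gives outage
probability \(\PP[\log(1+G_1/d)\le c]\), a constant less than one.

For (b), let \(z>0\) be the standard normal \(\epsilon\)-quantile. Put
\(\alpha=z\sqrt{2/5}\) and \(\rho=\alpha/\sqrt d\). As \(d\to\infty\),
the central limit theorem and Taylor expansion show that
\[
 2d\,[S(p)-\rho]\ \longrightarrow\
 \alpha\|p\|Z-\tfrac12\alpha^2\|p\|^2
\]
in distribution, where \(Z\) is standard normal and \(\|p\|\) is the
Euclidean norm. The \(\epsilon\)-quantile of the limit is
\([z^2-(\alpha\|p\|-z)^2]/2\). It is maximal exactly when
\(\|p\|^2=5/2\). The three competing allocations have \(\|p\|^2=2\) or
\(4\). Convergence of quantiles proves the claim for large \(d\).
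\end{proof}

Thus neither the coefficient in \(R\le\rho\) nor the level one half can
be increased uniformly over channels. Part (b) also shows that the
block-fading analogue of Telatar's conjecture is false.

\subsection{Correlation at low signal-to-noise ratio}
An equicorrelated covariance has spectral projectors with constant
diagonal. By the criterion of \cite{XZ}, equal power is optimal for it
at every error exponent as \(d\to\infty\). With one antenna this can
fail at any outage level.

\begin{proposition}\label{prop:corr}
Let \(d=1\) and \(C=\frac34\Id+\frac14\one\one^{\mathsf T}\). For every
\(\epsilon\in(0,1)\), there are \(K\) and \(\rho\) for which equal power
does not attain \(\mathcal C_\epsilon\).
\end{proposition}
\begin{proof}
Put \(a=1/4\) and \(b=3/4\), and write \(h^{(j)}=\sqrt a\,\xi+\sqrt b\,z_j\)
with independent \(\CN(0,1)\) variables. For \(0\le\eta<1\), give power
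\(1-\eta\) to every block and an additional \(\eta K\) to the first.
Let \(\rho\to0\) and then \(K\to\infty\). Almost surely, \(S(p)/\rho\)
tends to
\[
 Z_\eta=(1-\eta)(b+a|\xi|^2)+\eta|\sqrt a\,\xi+\sqrt b\,z_1|^2 .
\]
The \(\epsilon\)-quantile of \(Z_0\) is \(b+ay\), where
\(y=-\log(1-\epsilon)\).

The quadratic form \(Z_\eta-(1-\eta)b\) has trace \(a+\eta b\) and
determinant \(ab\eta(1-\eta)\). Its eigenvalues are
\(\lambda_1=a+b\eta^2+O(\eta^3)\) and
\(\lambda_2=b\eta-b\eta^2+O(\eta^3)\). It exceeds \(v=ay+b\eta\) with
probability
\((\lambda_1e^{-v/\lambda_1}-\lambda_2e^{-v/\lambda_2})/(\lambda_1-\lambda_2)\).
The second exponential is smaller than every power of \(\eta\), and
expansion of the remaining term gives
\[
 \log\PP[Z_\eta>b+ay]
 =-y+\Bigl(\frac{b^2}{2a^2}-\frac ba+\frac{by}a\Bigr)\eta^2+O(\eta^3).
\]
The coefficient of \(\eta^2\) is \(3/2+3y>0\). For small \(\eta>0\), the
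\(\epsilon\)-quantile of \(Z_\eta\) therefore exceeds that of \(Z_0\).
The strict inequality persists for large \(K\) and then small \(\rho\).
\end{proof}

The condition on \(\rho\) in Theorem~\ref{thm:corr} therefore cannot be
replaced by a bound on the outage level that is uniform in \(K\).

\section{Conclusion}
On independent Rayleigh blocks, the equal-power outage formula is the
exact \(\epsilon\)-capacity for every array size and signal-to-noise
ratio when \(\epsilon\le1/2\). From \(0\)~dB upward it is exact for
every \(\epsilon\). The latter conclusion survives a common fading
component if the independent part supplies \(0\)~dB per antenna. We have
not determined the optimum in the remaining region \(\rho<1\),
\(R>\rho\), where it can use unequal positive powers. The finite-array
optimum also remains open for covariances that distinguish between
blocks, such as the autoregressive windows of \cite{XZ}.

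\end{document}
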